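\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\src}{\mathsf s}
\newcommand{\drn}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title[The current--voltage exponent]{The current--voltage exponent for arrays of Coulomb blockaded dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the stationary current of the Middleton--Wingreen single-electron dynamics grows with exponent $2$ above the threshold voltage, on a planar array whose threshold is an exactly solvable passage time of KPZ type. The exponent predicted for planar arrays from KPZ scaling is $5/3$. The array is a square lattice of dots with deterministic offset charges, together with one dot on a diagonal of each cell. The offsets of these additional dots are independent and uniform. The bounds hold for every invariant measure.

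It is also shown that the predicted exponent $1$ is correct for the chain. The square lattice with uniform offsets on all dots remains open.
\end{abstract}
\keywords{Coulomb blockade, Middleton--Wingreen model, invariant measure, stationary current, critical exponent, first passage percolation, discrete Hammersley process}
\subjclass[2020]{60K35; 60K37, 82C22, 82C44}
\maketitle

\section{Introduction}

Let $G$ be a finite connected graph with two distinguished non-adjacent vertices, the \emph{source} $\src$ and the \emph{drain} $\drn$, together called the \emph{electrodes}. The other vertices are called \emph{dots}. Let an \emph{offset} $U_x\in\R/\Z$ be given for each dot $x$, and let $V\ge0$. A state $\phi$ assigns a potential $\phi_x\in(U_x+\Z)\cap[-\frac12,V+\frac12]$ to each dot, while $\phi_\src=V$ and $\phi_\drn=0$.

We consider the Markov chain in which a charge tunnels along the directed bond $e=(x,y)$ at rate
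\[
(\mathrm{MW})\qquad r_e(\phi)=(\phi_x-\phi_y-c_e)_+,\qquad
c_e=\begin{cases}1&\text{if $x$ and $y$ are dots},\\ \frac12&\text{otherwise}.\end{cases}
\]
The jump lowers $\phi_x$ by $1$ and raises $\phi_y$ by $1$, except that the electrodes keep their potentials. The finite set of states is closed under these jumps. Invariant measures therefore exist, but they need not be unique. The \emph{current} $I$ of an invariant measure is the mean net rate at which charges leave $\src$. Its least and greatest values over all invariant measures are denoted by $I^-$ and $I^+$.

This is the zero temperature model of Middleton and Wingreen \cite{MW} for arrays of small metallic dots, with the capacitance between dots neglected; see also \cite{JM}. With random offsets, an array of length $n$ conducts only above a threshold voltage close to $E_cn$. For $V=(E_c+\delta)n$, it is predicted in \cite{MW} that the current per unit width behaves like $\delta^\zeta$, where
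\[
\zeta=1\quad\text{for chains},\qquad \zeta=5/3\quad\text{for planar arrays}.
\]
The second value is derived from the Kardar--Parisi--Zhang (KPZ) exponents. The current is thought to flow in channels of density $\delta^{2/3}$, each of which carries a current of order $\delta$.

The planar exponent has remained unsettled. Simulations give values near $2$, and the difference has been attributed to finite size effects \cite{MW,JM}. Experiments often give values of $2$ or more, see e.g.\ \cite{PLJ}. The existence of a power law is disputed in \cite{EB}, where finite arrays very close to their own threshold are simulated. A quadratic law is also expected for deterministic networks of threshold resistors and for yield stress fluids \cite{RH,LDRT}. We know of no rigorous determination of $\zeta$.

We shall prove that $\zeta=1$ for the chain, and that
\[
\zeta=2
\]
for a planar array with independent offsets. The threshold of this array is given by the discrete Hammersley process \cite{Sep,BEGG}, which belongs to the KPZ class \cite{PS}. Hence $5/3$ is not a consequence of KPZ scaling, and it is not a universal planar exponent. Only about half of the dots in our array have random offsets. The square lattice of \cite{MW}, where all offsets are uniform, is not covered; see Conjecture \ref{conj}.

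The value $2$ has a simple explanation. An excess voltage $\delta\ell$ over a length $\ell$ pays for a second disjoint channel only if $\delta\ell\gtrsim\ell^{1/3}$. The channels are thus $\ell^{2/3}\approx\delta^{-1}$ apart, as in the argument of Kardar and Nelson \cite{KN} for non-crossing lines. The difficulty is that channels need not be disjoint. We have to show that \emph{all} almost optimal paths spend most of their length in one set of density $\delta^{1-o(1)}$. The slow bonds in this set then limit the current.

\subsection*{Organization of the paper}
Section \ref{sec:inv} contains two inequalities which hold for every invariant measure on every array. They give the exponent of the chain.

Section \ref{sec:plane} introduces the planar array and contains the main result with its proof.

The estimates for last passage percolation and random walks which are used there are proved in the Appendix.

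\section{Bounds for invariant measures}\label{sec:inv}

For a directed bond $e=(x,y)$, the class of $\phi_x-\phi_y-c_e$ modulo $1$ does not depend on the state. Its representative $a_e\in(0,1]$ is the \emph{weight} of $e$. The rate $r_e$ takes values in $\{0,a_e,a_e+1,\dots\}$, so that a bond of small weight is slow unless it is strongly biased. We write $a(\gamma)=\sum_{e\in\gamma}a_e$ for a path $\gamma$. The weight of a cycle is a positive integer. A simple path from $\src$ to $\drn$ is called a \emph{crossing}.

Fix an invariant measure $\pi$ with current $I$, and let $j_e=\int r_e\,d\pi$.

\begin{prop}\label{prop:basic}
We have that
\begin{equation}\label{eq:joule}
\sum_e\big[a_ej_e+(j_e-a_e)_+\big]\le VI,
\end{equation}
and, for every crossing $\gamma$,
\begin{equation}\label{eq:drop}
V\le\sum_{e\in\gamma}\big[a_e+j_e+\min(1,j_e/a_e)\big].
\end{equation}
\end{prop}

\begin{proof}
A jump along $e=(x,y)$ changes the energy $\frac12\sum_{\text{dots}}\phi_z^2$ by $-r_e+V(1_{x=\src}-1_{y=\src})$. Invariance gives $\sum_e\int r_e^2\,d\pi=VI$. On the range of $r_e$ we have $r_e^2\ge a_er_e+(r_e-a_e)_+$, and \eqref{eq:joule} follows from Jensen's inequality.

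If $r_e=0$, then $\phi_x-\phi_y-c_e\le a_e-1$. Therefore $\phi_x-\phi_y\le a_e+r_e+1_{r_e>0}$ in every state. We sum along $\gamma$, integrate, and use $\pi(r_e>0)\le\min(1,j_e/a_e)$.
\end{proof}

By invariance, the flow $j$ is conserved at each dot. For $V>0$, \eqref{eq:joule} shows that $I\ge0$; for $V=0$ it shows that $j=0$. Hence
\begin{equation}\label{eq:decomp}
j_e=\sum_{\gamma\ni e}\nu_\gamma,
\end{equation}
where $\gamma$ runs over crossings and simple cycles, $\nu_\gamma\ge0$, and the coefficients of the crossings add up to $I$.

\begin{cor}\label{cor:dual}
Let $D$ be a set of directed bonds, and let $T_D$ be the minimum of $a(\gamma)+|\gamma\cap D|$ over all crossings. Then
\[
(T_D-V)\,I\le\sum_{e\in D}a_e.
\]
In particular, $I=0$ if $V<T_\emptyset$.
\end{cor}

\begin{proof}
By \eqref{eq:decomp}, $T_DI\le\sum_ea_ej_e+\sum_{e\in D}j_e$. Now use $j_e\le a_e+(j_e-a_e)_+$ and \eqref{eq:joule}.
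\end{proof}

\begin{thm}\label{thm:chain}
Let $G$ be a chain of $n$ dots between the electrodes, with independent uniform offsets. Let $V=(\frac12+\delta)n$, where $0<\delta\le\frac12$. Then, almost surely,
\[
\frac{\delta}{10+2\log(2/\delta)}\le\liminf_{n\to\infty}I^-\le\limsup_{n\to\infty}I^+\le2\delta.
\]
\end{thm}

\begin{proof}
The weights of the forward bonds between dots are independent and uniform. Let $D$ consist of those with $a_e<2\delta$. Then $T_D/n\to\frac12+2\delta$ and $n^{-1}\sum_{D}a_e\to2\delta^2$. Corollary \ref{cor:dual} gives the upper bound.

Let $\bar e$ be the reverse of a forward bond $e$. Then $j_e=I+j_{\bar e}$ and $a_e+a_{\bar e}\ge1$, so \eqref{eq:joule} yields $\sum_ej_{\bar e}\le(V-T_\emptyset)I=(\delta+o(1))nI$. We insert
\[
\min(1,j_e/a_e)\le1_{a_e<\delta/2}+\frac{I}{\max(a_e,\delta/2)}+\frac{2j_{\bar e}}{\delta}
\]
into \eqref{eq:drop} and divide by $n$. By the law of large numbers,
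\[
\delta\le\delta/2+o(1)+\big(4+\delta+\log(2/\delta)+o(1)\big)I,
\]
uniformly in $\pi$.
\end{proof}

\section{The planar case}\label{sec:plane}

Fix $p\in(0,1/50]$ and set
\[
\alpha=\frac{1+p}2,\qquad\beta=\frac{p(1-p)}{1+2p-p^2},\qquad E_c=\alpha-\beta,\qquad\one=(1,1).
\]

\begin{defi}
The array $G_n$ has a \emph{corner dot} at each $x\in\{0,\dots,n\}^2$, with offset $-\alpha(x_1+x_2)$. Corner dots at distance one are joined. Each unit cell, labelled by its lower left corner $x$, contains a \emph{centre dot} joined to $x$ and $x+\one$. The offsets of the centre dots are independent and uniform. The source is joined to all corner dots of the row $x_2=0$, and the drain to those of the row $x_2=n$.
\end{defi}

The main result is the following.

\begin{thm}\label{thm:main}
For every $\eps>0$ there are $\delta_0,c_0>0$ such that the following holds on $G_n$ for all $0<\delta\le\delta_0$ and $n\ge\delta^{-10}$.
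\begin{enumerate}[(i)]
\item If $V\le(E_c-\delta)n$, then $\P(I^+=0)\ge1-\delta$.
\item If $V=(E_c+\delta)n$, then
\[
\P\big(n\delta^{2+\eps}\le I^-\le I^+\le n\delta^{2-\eps}\big)\ge1-\delta^{c_0}
\]
and $n\delta^{2+\eps}\le\E I^-\le\E I^+\le n\delta^{2-\eps}$.
\end{enumerate}
\end{thm}

The inequalities of Section \ref{sec:inv} do not use solvability, and we expect the same answer for the original array.

\begin{conj}\label{conj}
Theorem \ref{thm:main} holds, with another constant $E_c$, for the square lattice with independent uniform offsets.
\end{conj}

We begin with the weights. It is convenient to extend the array and its offsets to all of $\Z^2$. A bond $(x,x+e_i)$ has weight $\alpha$, and its reverse has weight $1-\alpha$. Let $\xi_x$ be the weight of the bond from $x$ to the centre of the cell $x$. The $\xi_x$ are independent and uniform on $(0,1)$. Put $\omega_x=1_{\xi_x<p}$, and call the cell \emph{open} if $\omega_x=1$. The passage from $x$ to $x+\one$ through the centre has weight $2\alpha-\omega_x$, and the reverse passage has weight $2-2\alpha+\omega_x$.

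A function $f$ on the corners is called \emph{admissible} if
\[
0\le f(x+e_i)-f(x)\le1\quad(i=1,2),\qquad f(x+\one)-f(x)\ge\omega_x.
\]
Checking each type of step, we see that $u(x)=\alpha(x_1+x_2)-f(x)$ then satisfies
\begin{equation}\label{eq:pot}
a(\gamma)\ge u(y)-u(x)
\end{equation}
for every path $\gamma$ from a corner $x$ to a corner $y$ which avoids the electrodes. If $f$ is integer valued, the two sides differ by an integer. A related reduction of an undirected distance to a solvable model appears in \cite{BEG}.

A \emph{directed path} has steps $e_1$, $e_2$ and $\one$. A step $\one$ from $x$ is said to \emph{use} the cell $x$. For such a path from $x$ to $y$, let $\omega(\gamma)$ be the number of open cells used, and set
\[
W(\gamma)=\omega(\gamma)-\alpha(y_1-x_1)-\beta(y_2-x_2),\qquad\text{so that}\quad a(\gamma)=E_c(y_2-x_2)-W(\gamma).
\]
For $x\le y$, let $L(x,y)$ and $W(x,y)$ be the maxima of $\omega(\gamma)$ and $W(\gamma)$. Maximizing paths are \emph{geodesics}. The \emph{deficiency} $\df(\gamma)=W(x,y)-W(\gamma)$ is a nonnegative integer, and it is superadditive under concatenation. Finally, put
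\[
v=\frac{p}{(p+(1-p)\alpha)^2}\le\frac p{\alpha^2},\qquad\Delta(x,y)=y_1-x_1-v(y_2-x_2).
\]

The following conventions apply here and in the Appendix. Given $\eps$, fix $K$ with $3^{-K}<\eps/4$. The constants $c,C$ depend only on $p$ and $K$. We set $\Lambda=\delta^{-\eta}$, where $\eta>0$ is so small that each of the finitely many powers $\Lambda^C$ below is at most $\delta^{-\min(\eps/4,1/100)}$. Then $\delta$ is taken sufficiently small. An event is \emph{negligible} if its probability is $O(\delta^A)$ for every $A$, uniformly in the points and scales involved. A union of $\delta^{-C}$ such events is negligible.

Let $\delta^{-1/2}\le t\le\delta^{-2}$. By Lemma \ref{lem:tails}, each of the following bounds holds outside a negligible event:
\begin{align}
W(x,y)&\le2\Lambda t^{1/3}-t^{-1/3}|\Delta(x,y)|&&\text{if }y_2-x_2\le t,\label{eq:up}\\
W(x,y)&\ge-\Lambda^{2q+3}t^{1/3}&&\text{if }y_2-x_2=t,\ |\Delta(x,y)|\le\Lambda^qt^{2/3},\label{eq:low}
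\end{align}
where $1\le q\le5$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the scales
\[
\ell=\lceil(\Lambda^6/\delta)^{3/2}\rceil,\quad b=\lfloor1/(\Lambda\delta)\rfloor,\quad t_0=0,\quad t_k=\big\lceil\delta^{-\frac32(1-3^{-k})}\big\rceil,\quad\sigma_k=\delta t_k,
\]
where $1\le k\le K$. Note that $\sigma_1\asymp1$ and $\sigma_{k+1}\asymp t_k^{1/3}$. Steps I--III give the upper bound. Step IV and the final step give (i) and the lower bound.

\medskip\noindent\textbf{Step I}

Let $S$ be the set of all $x\in\Z^2$ which lie on a directed path with the following property. For each $1\le k\le K$, the path contains points $z_k^\pm$ in the rows $x_2\pm t_k$ such that
\[
|\Delta(z_k^-,x)|,\ |\Delta(x,z_k^+)|\le\Lambda^3t_k^{2/3},
\]
and its part between $z_k^-$ and $z_k^+$ has deficiency at most $\Lambda\sigma_k$. The set $S$ depends only on $\omega$, and its law is translation invariant.

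\begin{lem}\label{lem:S}
$\P(0\in S)\le\Lambda^C\delta^{1-3^{-K}}$.
\end{lem}

\begin{proof}
Fix $k$. Let $o^\pm=\pm(\lfloor vt_{k-1}\rfloor,t_{k-1})$ and $t=t_k-t_{k-1}$. Let $w$ and $\kappa_k=\kappa$ be as in Lemma \ref{lem:comp}. We apply that lemma at $o^-$, and its rotation by $180^\circ$ at $o^+$, using independent auxiliary variables. Let $Y_k(i)$ be the sum of the two resulting walks at the points $o^\pm+ie_1$. Its two halves $i\ge0$ and $i\le0$ are independent walks from $0$, with drift $-2\kappa_k$ away from the origin. The walks $Y_1,\dots,Y_K$ are independent, because they involve disjoint sets of cells.

Suppose that $0\in S$, with path $\gamma$ and $z_0^\pm=0$. Put
\[
F^-(i)=W(z_k^-,o^-+ie_1),\qquad F^+(i)=W(o^++ie_1,z_k^+).
\]
We have $z_{k-1}^\pm=o^\pm+i^\pm e_1$ with $|i^\pm|\le\Lambda^3t_{k-1}^{2/3}+1$. Outside a negligible event, the deficiency condition, \eqref{eq:up} and the upper bound of Lemma \ref{lem:comp} give
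\begin{align*}
W(z_k^-,z_k^+)&\le F^-(i^-)+W(z_{k-1}^-,z_{k-1}^+)+F^+(i^+)+\Lambda\sigma_k\\
&\le F^-(0)+F^+(0)+\Lambda^C\sigma_k.
\end{align*}
On the other hand, we may apply \eqref{eq:low} between $o^-+ie_1$ and $o^++ie_1$. Together with the lower bound of Lemma \ref{lem:comp}, this gives, for $|i|\le w$,
\begin{align*}
W(z_k^-,z_k^+)&\ge F^-(i)+F^+(i)-\Lambda^C\sigma_k\\
&\ge F^-(0)+F^+(0)+Y_k(i)-\Lambda^C\sigma_k.
\end{align*}
(For $k=1$, the passage time between the middle rows is zero in both estimates.)

Hence $Y_k(i)\le\Lambda^C\sigma_k$ for all $|i|\le w$ and all $k$. Since $w\ge\kappa_k^{-2}$, Lemma \ref{lem:pers} bounds the probability of this event by
\[
\prod_{k=1}^K\big(\Lambda^C\sigma_kt_k^{-1/3}\big)^2\le\Lambda^{C}t_K^{-2/3}.\qedhere
\]
\end{proof}

\medskip\noindent\textbf{Step II}

Let $\tau=\Lambda^2\delta$. A cell is called \emph{slow} if $\xi_x<\tau$; slow cells are open. We show that geodesics cannot avoid them. Compare with the strict inequalities for time constants in \cite{vdBK}.

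\begin{lem}\label{lem:slow}
Let $y_2-x_2=b$ and $|\Delta(x,y)|\le\Lambda^3b^{2/3}$. Outside a negligible event, every geodesic from $x$ to $y$ uses a slow cell.
\end{lem}

\begin{proof}
Let $\omega^\circ=1_{\tau\le\xi<p}$, with parameter $p^\circ=p-\tau$ and passage time $L^\circ$. We have to show that $L^\circ(x,y)<L(x,y)$. The rectangle between $x$ and $y$ has $M=(v+o(1))b$ columns. By \eqref{eq:low}, we may assume that $L(x,y)\ge m$, for a deterministic integer $m=(\alpha v+\beta-o(1))b$. So it suffices to treat the case $L^\circ(x,y)\ge m$.

Choose, depending only on $\omega^\circ$, a longest chain of $\omega^\circ$-open cells in the rectangle which increases strictly in both coordinates. Keeping its columns, we may take each row in turn as low as possible. Let $(h_i,h_i')$, $i\le m$, be its first $m$ increments, starting from $x-\one$. Call $i$ a \emph{gap} if $h_i,h_i'\ge2$.

For a prescribed sequence of columns, the lowest choice makes the $h_i'$ independent and geometric with parameter $p^\circ$. Let $s=1/(1+p^\circ)$, so that $\E s^{h'}=\frac12$. Then
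\[
\sum_{h\ge1}2^{-h}\,\E\big[s^{h'}p^{1_{h,h'\ge2}}\big]\le\tfrac14+\tfrac12\big(p+\tfrac p2\big)=\tfrac14(1+3p).
\]
We sum over all sequences of columns, and use $\sum h_i\le M$ and $\sum h_i'\le b$. It follows that the probability of having at most $c_1b$ gaps is at most
\[
2^M(1+p)^b\,p^{-c_1b}\Big(\frac{1+3p}4\Big)^m.
\]
For $p\le1/50$ we have $2\alpha\ge1$, $\alpha v+\beta\le3p$ and $\beta\ge0.94p$. Therefore the logarithm of this bound, divided by $b$, is at most
\[
p-\beta\log4+9p^2+c_1\log(1/p)+o(1)\le-p/10+c_1\log(1/p)+o(1).
\]
We fix $c_1>0$ so that this is negative.

Outside a negligible event there are thus more than $c_1b$ gaps. Each gap provides a different cell which can be inserted into the chain. These cells are closed in $\omega^\circ$, by maximality. Given $\omega^\circ$, they are open in $\omega$ independently, each with probability at least $\tau$. The probability that none is open is at most $e^{-c_1\tau b}\le e^{-c\Lambda}$.
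\end{proof}

\medskip\noindent\textbf{Step III}

Put $T_k=2t_k+b$ for $0\le k\le K$, and $B(x)=x+[0,4\ell]\times[0,\ell]$. Call $x$ \emph{good} if \eqref{eq:up}, for $t\in\{\ell,T_0,\dots,T_K\}$, and the conclusion of Lemma \ref{lem:slow} hold for all pairs in $B(x)$ to which they apply. The event that $x$ is not good is negligible.

We \emph{delete} every slow cell whose label belongs to $S$. We also delete every open cell whose label belongs to $B(x)$ for some $x$ that is not good. Let $L'$ and $W'$ refer to the environment in which the deleted cells are closed. We claim that
\begin{equation}\label{eq:block}
W'(\gamma)\le-3\delta\ell\quad\text{for every directed path $\gamma$ which rises by $\ell$ rows.}
\end{equation}

Let $\gamma$ go from $x$ to $y$. If it leaves $B(x)$, then $W'(\gamma)\le\ell-4\alpha\ell\le-\ell$. If it stays in $B(x)$ and $x$ is not good, then $W'(\gamma)\le-\beta\ell$. So let $x$ be good and $\gamma\subset B(x)$, and suppose that $W'(\gamma)>-3\delta\ell$. By \eqref{eq:up}, $W(x,y)\le\delta\ell$. Hence $\df(\gamma)$ and the number of deleted cells used by $\gamma$ add up to at most $4\delta\ell$.

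Let $\gamma[s,s']$ be the part of $\gamma$ between its first points in the rows $x_2+s$ and $x_2+s'$. For $t_K\le s\le\ell-t_K-b$, let $\gamma_{s,k}=\gamma[s-t_k,s+b+t_k]$. For fixed $k$, the parts with $s$ in one residue class modulo $T_k$ do not overlap. Summing over the classes, we get
\[
\sum_s\df(\gamma_{s,k})\le4\delta\ell T_k.
\]
For $k=0$, the same bound holds with the number of deleted cells added to each term.

Every part of $\gamma$ which rises by at most $T_k$ rows has $W\le2\Lambda T_k^{1/3}$. We have $W(\gamma)>-3\delta\ell$ and $\delta T_k\le CT_k^{1/3}$. So the same summation gives
\[
\sum_s\big(2\Lambda T_k^{1/3}-W(\gamma_{s,k})\big)\le C\Lambda\ell T_k^{1/3},
\]
and the terms are nonnegative. By Markov's inequality, all but $C\ell/\Lambda$ values of $s$ have the following properties:
\begin{enumerate}[(a)]
\item $\gamma_{s,0}$ is a geodesic and uses no deleted cell;
\item $\df(\gamma_{s,k})\le\Lambda\sigma_k$ for $1\le k\le K$;
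\item $W(\gamma_{s,k})\ge-\Lambda^2T_k^{1/3}$ for $0\le k\le K$.
\end{enumerate}
Fix such an $s$. By (c) and \eqref{eq:up}, any two points $z\le z'$ of $\gamma_{s,k}$ satisfy $W(z,z')\ge-(\Lambda^2+4\Lambda)T_k^{1/3}$. Applying \eqref{eq:up} once more, we get $|\Delta(z,z')|\le(\Lambda^2+6\Lambda)T_k^{2/3}$. Together with (b), this shows that every point of $\gamma_{s,0}$ belongs to $S$. It also shows that Lemma \ref{lem:slow} applies to the endpoints of $\gamma_{s,0}$. Hence $\gamma_{s,0}$ uses a slow cell with label in $S$. This contradicts (a) and proves \eqref{eq:block}.

Now let $D$ consist of the bonds of $G_n$ which lead from the label of a deleted cell to its centre. Adding $1$ to the weight of such a bond gives the forward passage the weight of a closed cell. The function
\[
f(y)=\max\{\alpha x_1+L'(x,y):\ x_2=0,\ x\le y\},\qquad y_2\ge0,
\]
is admissible for the new environment. The corresponding $u$ vanishes on row $0$. On row $n$, \eqref{eq:block} gives
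\[
u(y)=E_cn-\max_xW'(x,y)\ge E_cn+3\delta(n-\ell)-\ell\ge(E_c+2\delta)n.
\]
By \eqref{eq:pot} for the modified weights, $T_D\ge(E_c+2\delta)n$. Let $V=(E_c+\delta)n$. Given $\omega$, the weight $\xi_x$ of an open cell is uniform on $(0,p)$. Therefore Corollary \ref{cor:dual} and Lemma \ref{lem:S} yield
\begin{equation}\label{eq:upper}
\E I^+\le\frac1{\delta n}\,\E\sum_{e\in D}a_e\le\frac n\delta\Big(\frac{\tau^2}{2p}\,\P(0\in S)+\delta^{4}\Big)\le n\delta^{2-\eps/2}.
\end{equation}

\medskip\noindent\textbf{Step IV}

We rotate the solution of Lemma \ref{lem:burke}\,(ii) by $180^\circ$ and change its sign. This gives an admissible, integer valued function $f$ on the rows $x_2\le n$, which we normalize by $f(0)=0$. It depends on $\omega$ and on an auxiliary walk on row $n$. It is a Bernoulli($\alpha$) walk on each row and a Bernoulli($\beta$) walk on each column. Its increments on a row are independent of the cells below that row.

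Let $u$ be as in \eqref{eq:pot}. By Hoeffding's inequality, outside a negligible event,
\begin{equation}\label{eq:flat}
|u(x)-E_cx_2|\le n^{2/3}\quad\text{for all corners $x$ of $G_n$}.
\end{equation}
In this case $T_\emptyset\ge E_cn-2n^{2/3}$, and Corollary \ref{cor:dual} proves (i).

From now on, $V=(E_c+\delta)n$. We shall show that the traffic does not concentrate on the bonds of small weight. The function
\[
f_x(y)=L(x,x\vee y)-(x_1-y_1)_+-(x_2-y_2)_+
\]
is admissible. For $x$ in the rows $2n^{3/4}\le x_2\le n-2n^{3/4}$, define
\[
\Gamma(x)=\{y:\ |y-x|_\infty\le1/\delta,\ f(y)-f(x)\le f_x(y)\}.
\]
Suppose that $|y-x|_\infty\le1/\delta$, and that some path from $x$ to $y$ which avoids the electrodes has weight exactly $u(y)-u(x)$. Then \eqref{eq:pot}, applied to $f_x$, shows that $y\in\Gamma(x)$.

We estimate the size of $\Gamma(x)$. If $y\not\ge x$, then $L(x,x\vee y)=0$, and $f(y)-f(x)-f_x(y)$ has mean at least $\beta|y-x|_1$. By Hoeffding's inequality, outside a negligible event no such point of $\Gamma(x)$ is further than $\Lambda$ from $x$. If $y\ge x$, then $f(y)-f(x)\ge L(x,y)$ by admissibility. Thus each such point of $\Gamma(x)$ maximizes $L(x,\cdot)-f$ on the part $x_1\le y_1\le x_1+1/\delta$ of its row. On this row, $L(x,\cdot)$ is independent of the increments of $f$. Lemma \ref{lem:iso} gives $|\Gamma(x)|\le C\Lambda^5/\delta$ outside a negligible event.

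Put $\theta_e=1/\max(a_e,\delta/\Lambda)$. Call a corner $x$ in the above rows \emph{regular} if the sum of $\theta_e$ over all bonds with an endpoint in $\Gamma(x)$ is at most $\Lambda^6/\delta$. Given $\omega$ and $f$, the $\xi_y$ are independent and uniform on $(0,p)$ or $(p,1)$. Hence the cells make independent contributions to this sum. Each contribution is at most $4\Lambda/\delta$ and has mean at most $C\log(1/\delta)$. By Chernoff's bound, the event that $x$ is not regular is negligible. A bond is called regular if it has a regular corner as an endpoint.

\begin{lem}\label{lem:traffic}
If \eqref{eq:flat} holds, then every invariant measure satisfies
\[
\sum_ej_e+\sum_{e\ \mathrm{regular}}\theta_ej_e\le C\Lambda^6nI.
\]
\end{lem}

\begin{proof}
Let $\bar u$ be $u$ truncated to the interval $[n^{2/3},E_cn-n^{2/3}]$. It is constant on row $0$ and on row $n$, and we extend it by these constants to $\src$ and $\drn$. It agrees with $u$ at distance $n^{3/4}$ or more from these rows. For a path $\gamma$ whose endpoints are not centre dots, let $\ex(\gamma)$ be $a(\gamma)$ minus the increment of $\bar u$ along $\gamma$. This quantity is additive, and it is nonnegative by \eqref{eq:pot}.

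Consider the decomposition \eqref{eq:decomp}. A bond between corners has weight at least $1-\alpha$, and a passage through a centre has weight at least $p$. Hence the number of bonds of each $\gamma$ satisfies $|\gamma|\le Ca(\gamma)$. Cycles have $\ex(\gamma)\ge1$. By \eqref{eq:joule},
\begin{equation}\label{eq:sums}
\sum_\gamma\nu_\gamma|\gamma|\le CnI,\qquad\sum_\gamma\nu_\gamma\ex(\gamma)\le2\delta nI,\qquad\sum_\gamma\nu_\gamma\le3\delta nI.
\end{equation}
The first inequality bounds $\sum_ej_e$.

Now follow one $\gamma$, starting from a corner if it is a cycle. Let $x^1$ be the first regular corner. Let $y^1$ be the next corner outside $\Gamma(x^1)$, let $x^2$ be the first regular corner at or after $y^1$, and so on. The part from $x^i$ to $y^i$ stays in the region where $\bar u=u$. Either it has at least $1/\delta$ bonds, or its value of $\ex$ is a positive integer. Thus there are at most $1+\delta|\gamma|+\ex(\gamma)$ points $x^i$. Every regular bond of $\gamma$ has an endpoint in some $\Gamma(x^i)$, and $\gamma$ is simple. It follows that
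\[
\sum_{e\in\gamma\ \mathrm{regular}}\theta_e\le\frac{\Lambda^6}{\delta}\big(1+\delta|\gamma|+\ex(\gamma)\big).
\]
We multiply by $\nu_\gamma$, sum, and use \eqref{eq:sums}.
\end{proof}

\medskip\noindent\textbf{Final step}

We construct crossings in disjoint strips, as is done for disjoint geodesics in \cite{BGHH}. Let $w=\lceil\Lambda^7\ell^{2/3}\rceil$ and $N=\lfloor n/(2w)\rfloor$, so that $N\ge cn\delta\Lambda^{-13}$. For $1\le m\le N$, consider the points $(mw+\lfloor vi\ell\rfloor,i\ell)$, $0\le i\le n/\ell$.

Let $x,y$ be two consecutive points. Outside a negligible event, \eqref{eq:low} and \eqref{eq:up} show that $W(x,y)\ge-\Lambda^5\ell^{1/3}$, and that every point $z$ of every geodesic from $x$ to $y$ has $|\Delta(x,z)|<w/3$. If these two properties hold, we join $x$ to $y$ by a geodesic, which has weight at most $(E_c+\delta/\Lambda)\ell$. Otherwise, and in the last incomplete block, we follow the straight line by steps $e_1$ and $e_2$, at a cost of at most $2\ell$.

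After adding bonds to the electrodes, we have crossings $\gamma_1,\dots,\gamma_N$ which depend only on $\omega$. They share no bond, and each has at most $2n$ bonds. Let
\[
Z=\sum_{m=1}^N\Big[(a(\gamma_m)-E_cn)_++\#\{e\in\gamma_m:\ a_e<\delta/\Lambda\text{ or $e$ is not regular}\}\Big].
\]
Given $\omega$, a bond between dots has weight below $\delta/\Lambda$ with probability at most $C\delta/\Lambda$. Each crossing has at most $Cn^{3/4}$ bonds near the electrodes. The expected number of the other non-regular bonds in $G_n$ is at most $\delta^4n^2$. Therefore $\E Z\le CN\delta n/\Lambda$. With probability at least $1-C/\Lambda$, we thus have both $Z\le N\delta n/2$ and \eqref{eq:flat}.

On this event, we add the inequalities \eqref{eq:drop} for $\gamma_1,\dots,\gamma_N$ and apply Lemma \ref{lem:traffic}. For every invariant measure,
\[
N\delta n\le Z+\sum_ej_e+\sum_{e\ \mathrm{regular}}\theta_ej_e\le\tfrac12N\delta n+C\Lambda^6nI.
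\]
Hence $I^-\ge cn\delta^2\Lambda^{-19}\ge n\delta^{2+\eps/2}$ with probability at least $1-C/\Lambda$. Together with \eqref{eq:upper} and Markov's inequality, this proves (ii).
\end{proof}

\appendix
\section{Some results on last passage percolation}

For $\rho\in(0,1)$, define $\hat\rho=p(1-\rho)/(p+(1-p)\rho)$. Equivalently,
\begin{equation}\label{eq:odds}
\rho\hat\rho=p(1-\rho)(1-\hat\rho).
\end{equation}
The map $\rho\mapsto\hat\rho$ is decreasing and has positive second derivative. At $\rho=\alpha$ it has value $\beta$ and derivative $-v$. A \emph{Bernoulli($\rho$) walk} has independent increments in $\{0,1\}$ with mean $\rho$.

A \emph{solution} is a function with
\begin{equation}\label{eq:rec}
f(x+\one)=\max\{f(x+e_1),\,f(x+e_2),\,f(x)+\omega_x\}.
\end{equation}
Data with increments in $\{0,1\}$, given on a row or on the two axes of a quadrant, generate the solution $f(y)=\max_{z\le y}[f(z)+L(z,y)]$, where $z$ runs over the boundary. This solution is admissible.

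Let $A,B$ be the increments of $f$ on the bottom and left sides of a cell, and let $A',B'$ be those on the top and right sides. The map $(A,B)\mapsto(A',B')$ is given by
\[
(0,0)\mapsto(\omega,\omega),\qquad(1,1)\mapsto(0,0),\qquad(1,0)\mapsto(1,0),\qquad(0,1)\mapsto(0,1).
\]
Define $\omega^*=\max(A,\omega)$ if $A'=0$. If $A'=1$, let $\omega^*$ be a new independent Bernoulli($p$) variable. The stationarity in the next lemma is known from \cite{Sep,BEGG}.

\begin{lem}\label{lem:burke}
\begin{enumerate}[(i)]
\item Let the data on the horizontal and vertical axes be independent Bernoulli($\rho$) and Bernoulli($\hat\rho$) walks. Then $f$ is a Bernoulli($\hat\rho$) walk on each column.
\item Let the data be a Bernoulli($\rho$) walk on a row. Then $f$ is a Bernoulli($\rho$) walk on each higher row and a Bernoulli($\hat\rho$) walk on each column. The $\omega^*$ of the cells below a given row are independent Bernoulli($p$) variables, independent of the increments on that row.
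\end{enumerate}
\end{lem}

\begin{proof}
If $A,B,\omega$ are independent with means $\rho,\hat\rho,p$, then so are $A',B',\omega^*$. This follows from the four cases above and \eqref{eq:odds}. Adding one cell at a time gives (i).

For (ii), the vertical increments along the first row of cells form a Markov chain, which is reset to $0$ whenever $A=1$. Each of them is therefore a function of the variables to its left, and has the unique invariant law, which is Bernoulli($\hat\rho$). We now add cells as before, and repeat the argument row by row.
\end{proof}

The next proof uses the exponential identity of Rains \cite{Rai} and of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, in the form appropriate to this model.

\begin{lem}\label{lem:tails}
Let $\delta^{-1/2}\le t\le\delta^{-2}$.
\begin{enumerate}[(i)]
\item Let $t^{-1/3}\le\kappa\le c$. Outside a negligible event,
\[
W(x,y)\le\Lambda t^{1/3}+C\kappa^2t-\kappa|\Delta(x,y)|
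\]
for a given $x$ and all $y\ge x$ with $y_2-x_2\le t$. The same holds for a given $y$ and all such $x$. In particular, \eqref{eq:up} holds.
\item Each bound \eqref{eq:low} holds outside a negligible event.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=0$, $y=(m,h)$ and $\Delta=\Delta(x,y)$. Define $\rho_s$ by $\rho_s/(1-\rho_s)=e^s\alpha/(1-\alpha)$. Let $f(0)=0$, and take independent data of parameter $\rho_s$ on the horizontal axis and $\hat\rho_{s'}$ on the vertical axis. Put $\tilde f(z)=f(z)-\alpha z_1-\beta z_2$.

Write $f(y)$ as the sum of the increments on the bottom and right sides of the rectangle. We change the horizontal parameter from $\rho_s$ to $\rho_{s'}$ and use Lemma \ref{lem:burke}\,(i) and \eqref{eq:odds}. This gives
\[
\E e^{(s'-s)f(y)}=\Big(\frac{1-\rho_s}{1-\rho_{s'}}\Big)^m\Big(\frac{1-\hat\rho_{s'}}{1-\hat\rho_s}\Big)^h=\exp\int_s^{s'}(m\rho_r+h\hat\rho_r)\,dr.
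\]
Hence
\begin{equation}\label{eq:mgf}
\E e^{(s'-s)\tilde f(y)}=\exp\int_s^{s'}\big[\Delta(\rho_r-\alpha)+hQ(r)\big]\,dr,
\end{equation}
where $Q(r)=\hat\rho_r-\beta+v(\rho_r-\alpha)$. For $|r|\le2$ we have $Q(r)\asymp r^2$ and $(\rho_r-\alpha)/r\asymp1$.

(i) Take $(s,s')=(-2\kappa',-\kappa')$ if $\Delta\ge0$, and $(\kappa',2\kappa')$ otherwise, where $\kappa'$ is a large constant multiple of $\kappa$. Since $W(x,y)\le\tilde f(y)$, Markov's inequality shows that the asserted bound fails with probability at most $e^{-\Lambda}$. A union bound covers all $m\le4t$. For $m>4t$, the bound follows from $W(x,y)\le t-\alpha m$. The statement for a given $y$ is obtained by rotation.

(ii) Let $h=t$ and $\kappa=\Lambda^{q+1}t^{-1/3}$, and take $(s,s')=(2\kappa,\kappa)$. All statements below hold outside a negligible event. Since $|\Delta|\le\kappa t/\Lambda$, identity \eqref{eq:mgf} gives $\tilde f(y)\ge c\kappa^2t$. Let $z$ be a boundary point with $\tilde f(y)=\tilde f(z)+W(z,y)$.

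On the vertical axis, $\tilde f$ is a walk with drift at most $-c\kappa$, so it stays below $\Lambda/\kappa$. In view of \eqref{eq:up}, $z$ must lie on the horizontal axis. There we have $\tilde f(z)\le C_1\kappa|z|+\Lambda/\kappa$. Part (i), with a constant multiple of $\kappa$, gives $W(z,y)\le C\kappa^2t-2C_1\kappa|z|$. As the sum of the two is nonnegative, $\kappa|z|\le C\kappa^2t$. Consequently,
\[
W(z,y)\ge-\tilde f(z)\ge-C\kappa^2t.
\]
The choice $(s,s')=(-\kappa,-2\kappa)$ gives a point on the vertical axis with the same property. By rotation, there is a point $z'$ on the right side of the rectangle with $W(x,z')\ge-C\kappa^2t$. By planarity, geodesics from $x$ to $z'$ and from $z$ to $y$ share a vertex $o$. Therefore
\[
W(x,y)\ge W(x,z')+W(z,y)-W(o,z')-W(z,o)\ge-C\kappa^2t,
\]
which proves \eqref{eq:low}.
\end{proof}

\subsection{Coupled stationary solutions}

The following queueing construction goes back to Ferrari and Martin \cite{FM}. Its use for two-sided bounds, as in Lemma \ref{lem:comp}, follows Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS}, who treat exponential weights.

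\begin{lem}\label{lem:pair}
Let $0<\rho<\rho'<1$. There are solutions $f,g$ above a given row, generated by data independent of $\omega$, which are Bernoulli($\rho$) and Bernoulli($\rho'$) walks on each row. On each row, the increments of $g$ to the left of a given point are independent of the increments of $f$ to its right.
\end{lem}

\begin{proof}
Let $f$ be as in Lemma \ref{lem:burke}\,(ii). Let $h$ be the solution in the environment $\omega^*$ which is generated by an independent Bernoulli($\rho'$) walk. By that lemma, $f$ and $h$ have independent increments on each row, independent also of one another. Define
\[
\psi=h-f,\qquad R(i,j)=\max_{m\le i}\psi(m,j),\qquad g=f+R.
\]
On a given row, the increments of $g$ to the left of a point depend only on those of $f$ and $h$ to its left. This gives the asserted independence.

On a row, $q=g-h$ obeys $q_i=(q_{i-1}+A_i-H_i)_+$, where $A_i,H_i$ are the increments of $f,h$. Its stationary law $(\pi_k)$ is geometric with ratio $\rho(1-\rho')/(\rho'(1-\rho))$. We have
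\[
\P(q_i=k,\ g_i=g_{i-1})=\pi_k(1-\rho)(1-\rho')+\pi_{k+1}(1-\rho)\rho'=\pi_k(1-\rho').
\]
So the increment of $g$ is Bernoulli($\rho'$) and independent of $q_i$. By induction, $g$ is a Bernoulli($\rho'$) walk.

It remains to verify \eqref{eq:rec} for $g$. Label the lower left, lower right, upper left and upper right corners of a cell by $0,1,2,3$. The definition of $\omega^*$ gives $f_0=\min(f_1,f_2,f_3-\omega^*)$, while $h_3=\max(h_1,h_2,h_0+\omega^*)$. Hence
\[
\max(\psi_1,\psi_2,\psi_0)=\max(\psi_1,\psi_2,h_0+\omega^*-f_3)=\max(\psi_1,\psi_2,\psi_3).
\]
We apply this identity to all cells further left, and use that $\psi\to-\infty$ in that direction. It follows that $R_0=\max(R_2,\psi_0)$. Consequently,
\begin{align*}
\max(g_1,g_2,g_0+\omega)&=\max\big(f_3+R_2,\ h_1,\ h_0+\max(A,\omega)\big),\\
g_3&=\max\big(f_3+R_2,\ h_1,\ h_2,\ h_0+\omega^*\big).
\end{align*}
These agree, because $f_3+R_2\ge h_2+A'\ge h_0+A'$, and because $\omega^*=\max(A,\omega)$ when $A'=0$. Since $g\to-\infty$ to the left, iteration of \eqref{eq:rec} shows that $g$ is the solution generated by its first row.
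\end{proof}

\begin{lem}\label{lem:comp}
Let $\delta^{-1/2}\le t\le\delta^{-2}$, $o\in\Z^2$, $w=\lceil\Lambda^4t^{2/3}\rceil$ and $\kappa=\Lambda^{10}t^{-1/3}$. There is a process $(X(i))_{i\in\Z}$ with $X(0)=0$ and the following properties. It depends only on the cells between the rows $o_2-t$ and $o_2$, and on independent auxiliary variables. The variables $X(i)-X(i-1)+\alpha$ are independent and Bernoulli, with mean $\alpha+\kappa$ for $i\le0$ and $\alpha-\kappa$ for $i\ge1$. Outside a negligible event,
\[
X(i)\le W(z,o+ie_1)-W(z,o)\le\kappa|i|+\Lambda\sqrt{|i|}
\]
for all $|i|\le w$ and all $z$ in row $o_2-t$ with $|\Delta(z,o)|\le w$.
\end{lem}

\begin{proof}
Start the pair of Lemma \ref{lem:pair} on row $o_2-t$, with $\rho=\alpha-\kappa$ and $\rho'=\alpha+\kappa$. Write $z(m)=o+(m-\lfloor vt\rfloor,-t)$ and $\tilde g(m)=g(z(m))-\alpha m$. The points $z$ in question have $|m|\le w+1$. Let $y=o+ie_1$ with $|i|\le w$. Outside a negligible event,
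\[
\max_{m\le w+1}\tilde g(m)\le\tilde g(w+1)+\Lambda/\kappa,\qquad\tilde g(3w)\ge\tilde g(w+1)+\kappa w.
\]
Moreover, Lemma \ref{lem:tails} gives $W(z(m),y)\le2\Lambda t^{1/3}$ for all $m$, and $W(z(3w),y)\ge-\Lambda^{13}t^{1/3}$. Since $\kappa w\ge\Lambda^{14}t^{1/3}$, the maximum which defines $g(y)$ is attained at a point $z'$ to the right of every $z$ in question.

Geodesics from $z$ to $y+e_1$ and from $z'$ to $y$ share a vertex. Exchanging their ends, we obtain
\[
L(z,y+e_1)-L(z,y)\le L(z',y+e_1)-L(z',y)\le g(y+e_1)-g(y).
\]
In the same way, the maximizers for $f$ lie to the left of $z$, and the increments of $L(z,\cdot)$ are at least those of $f$. We take $X(i)=g(o+ie_1)-g(o)-\alpha i$ for $i\le0$, and the same expression with $f$ for $i\ge0$. This gives the lower bound. The opposite choice and Hoeffding's inequality give the upper bound.
\end{proof}

\subsection{Random walks}

\begin{lem}\label{lem:pers}
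Let $Y$ be a random walk from $0$ whose steps lie in $[-2,2]$ and have mean $-2\kappa$ and variance at least $c$. For small $\kappa>0$ and all $a\ge1$,
\[
\P\big(Y(i)\le a\text{ for all }0\le i\le\kappa^{-2}\big)\le C\kappa a.
\]
\end{lem}

\begin{proof}
We may assume that $\kappa a\le1$. Let $T$ be the exit time from $[-1/\kappa,a]$, and let $P$ be the probability of leaving at the lower end. For $C_1$ large, $e^{C_1\kappa Y}$ is a submartingale. Hence $1\le(1-P)e^{C_1\kappa(a+2)}+Pe^{-C_1}$, which gives $P\le C\kappa a$. By Wald's identity, $2\kappa\,\E T\le(1/\kappa+2)P\le Ca$. The probability in question is at most $P+\kappa^2\,\E T$.
\end{proof}

\begin{lem}\label{lem:iso}
Let $F$ be a deterministic function on an interval of at most $2/\delta$ integers, and let $f$ be a Bernoulli($\alpha$) walk. Outside an event which is negligible uniformly in $F$, the function $F-f$ has at most $\Lambda^5$ maximizers.
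\end{lem}

\begin{proof}
Let $\lambda=\lceil\Lambda\rceil$ and $k\ge3$. We subdivide repeatedly into $\lambda$ equal parts, starting from an interval whose length is a power of $\lambda$. At most $2/\eta$ levels are needed. Consider one interval whose parts have length $g\ge\lambda^4$, and suppose that $2k$ of the parts contain a maximizer. Then $F-f$ has equal maxima on $k$ pairwise non-adjacent parts.

Fix such $k$ parts, and one separating part between each two consecutive ones. Condition on the increments of $f$ outside the separating parts. The $k-1$ differences of consecutive maxima are then independent binomial variables with $g$ trials, up to signs and constants. So the supposed event has probability at most
\[
\lambda^k(Cg^{-1/2})^{k-1}\le C^k\lambda^{2-k}.
\]
Given $A$, we choose $k$ so large that the union over all intervals has probability $O(\delta^A)$. Outside this union, there are at most $(2k)^{2/\eta}\lambda^4$ maximizers. This is less than $\Lambda^5$ for small $\delta$.
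\end{proof}

\end{document}
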